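\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\Z{{\mathbf{Z}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\Ex{{\mathbf{E}}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\title[The inverse theorem for inhomogeneous walks]{A short proof of the inverse theorem for inhomogeneous random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a corrected form of H.~Nguyen's inverse Littlewood-Offord theorem in non-abelian groups. The original statement is false in the infinite dihedral group; it becomes true, with all of its bounds, when its bounded set of representatives is allowed to be translated from one step of the walk to the next. The accompanying bounds of Erd\H{o}s-Littlewood-Offord and S\'ark\"ozy-Szemer\'edi type are also corrected and given elementary proofs.
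\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Let $G$ be a group with identity $1$, and let $\mu_1,\dots,\mu_n$ be probability measures on $G$ with finite supports $A_1,\dots,A_n$. We fix a number $p_0>0$, possibly depending on $n$, such that
\begin{equation}\label{eqn:p0}
\mu_i(a)\ge p_0 \quad\text{for all } 1\le i\le n \text{ and } a\in A_i.
\end{equation}
If $\xi_1,\dots,\xi_n$ are independent with these laws, then $\xi_n\cdots\xi_1$ has law $\mu_n*\dots*\mu_1$. Our subject is its largest atom,
$$\rho=\rho(\mu_1,\dots,\mu_n):=\|\mu_n*\dots*\mu_1\|_\infty .$$

In the classical case $G=\C$ and $\mu_i$ is uniform on $\{a_i,-a_i\}$. Erd\H{o}s \cite{E}, sharpening Littlewood and Offord \cite{LO}, proved that $\rho=O(n^{-1/2})$ when the $a_i$ are non-zero. S\'ark\"ozy and Szemer\'edi \cite{SSz} obtained $\rho=O(n^{-3/2})$ when they are distinct. The inverse theorems of Tao-Vu \cite{TVinverse} and Nguyen-Vu \cite{NgV} explain these bounds: if $\rho\ge n^{-O(1)}$, then most of the $a_i$ lie in a small progression of bounded rank.

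Nguyen \cite{Ng} stated analogs of all three results for arbitrary groups, the main one being the inverse theorem \cite[Theorem 1.14]{Ng}. That theorem cannot be proved as printed, because it has a counterexample (Example \ref{example:1}). The purpose of this note is to give a short proof of the corrected statement, Theorem \ref{theorem:inverse} below.

\subsection{Forward bounds in general groups}
Suppose that $\mu_i$ is uniform on $\{a_i,a_i^{-1}\}$, where $a_i$ has order at least $s$. Tiep and Vu \cite{TiepV} showed that $\rho=O(1/s+n^{-1/2})$ in groups of complex matrices. Ju\v{s}kevi\v{c}ius and \v{S}emetulskis \cite{JS} proved the sharp bound $2/s+\sqrt{2/(\pi n)}$ in every group, by an inductive comparison with a walk on a cycle followed by a Fourier estimate. For linear groups, and steps not concentrated on cosets of virtually solvable subgroups, there are exponential bounds due to Becker and Breuillard \cite{BB}. For general measures we show the following.

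\begin{theorem}[forward Erd\H{o}s-Littlewood-Offord]\label{theorem:LO}
Let $n\ge2$ and $s\ge1$ be integers. Suppose that each $A_i$ contains elements $a_i,a_i'$ for which $a_i{a_i'}^{-1}$ has order at least $s$. Then
$$\rho\le \frac1q+\exp\Big(-\frac{p_0n}{q^2}\Big)\ \text{ for all integers } 1\le q\le s,
\qquad\text{and}\qquad \rho\le\frac1s+\frac{3}{\sqrt{p_0n}}.$$
\end{theorem}

For $0<\delta<1/2$ and $p_0\ge n^{-\delta}$, the choice $q=\min\{s,\lceil n^{1/2-\delta}\rceil\}$ gives
$$\rho\le\max\Big\{\frac1s,\frac1{n^{1/2-\delta}}\Big\}+\exp(-n^{\delta}/4).$$
This is \cite[Theorem 1.5]{Ng}, apart from the last term. Some such term is necessary: for uniform steps in $\{0,1\}\subset\Z/3\Z$ all probabilities are dyadic rationals, so $\rho>1/3$. (The argument in \cite{Ng} loses a large constant factor.) If $A_i\supset\{a_i,a_i^{-1}\}$ with $a_i$ of order at least $s$, the theorem applies with $\lceil s/2\rceil$ in place of $s$. The steps $\pm1$ in $\Z/s\Z$, with $s$ even, show that this halving is also necessary.

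\begin{theorem}[forward S\'ark\"ozy-Szemer\'edi]\label{theorem:SSz}
Let $0<\delta<1$, let $n$ be large in terms of $\delta$, and suppose that $p_0\ge n^{-\delta/2}$.
\begin{enumerate}[(i)]
\item If there are $a_i,a_i'\in A_i$ such that no two of the $n$ elements $a_i{a_i'}^{-1}$ are conjugate, then $\rho\le n^{-1+\delta}$.
\item If $A_i\supset\{1,a_i\}$ with $a_1,\dots,a_n$ distinct, then $\rho\le n^{-1/2+\delta}$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.6]{Ng} the bound $n^{-1+\delta}$ is claimed whenever the $a_i{a_i'}^{-1}$ are distinct, and in particular in case (ii). We will see in Section \ref{section:examples} that distinctness alone allows $\rho=1/2$, and that the exponent $1/2$ in (ii) is best possible.

\subsection{The inverse theorem and the method of proof}
The structures in the inverse theorem are those of Breuillard, Green and Tao \cite[Section 2]{BGT}.

\begin{definition}[coset nilprogression]
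Given group elements $u_1,\dots,u_r$ and positive reals $N_1,\dots,N_r$, let $P=P(u_1,\dots,u_r;N_1,\dots,N_r)$ consist of the values of all words in the $u_i^{\pm1}$ that use the letters $u_i^{\pm1}$ at most $N_i$ times, for each $i$. If the $u_i$ generate a nilpotent group, then $P$ is a \emph{nilprogression} of rank $r$, and its step is the step of that group. If $H$ is a finite normal subgroup of some $G_0\le G$, the preimage in $G_0$ of a nilprogression $P\subset G_0/H$ is a \emph{coset nilprogression}, written $HP$.
\end{definition}

\begin{definition}[normal form]\label{def:normal}
For $C\ge1$, we say that $P$ and $HP$ are in \emph{$C$-normal form} if
\begin{enumerate}[(a)]
\item $[u_i^{\pm1},u_j^{\pm1}]\in P\big(u_{j+1},\dots,u_r;\frac{CN_{j+1}}{N_iN_j},\dots,\frac{CN_r}{N_iN_j}\big)$ for all $i<j$ and all signs;
\item the products $u_1^{n_1}\cdots u_r^{n_r}$ with $|n_i|\le N_i/C$ are distinct;
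\item $|P|$ is within a factor $C$ of $\prod_i(2\lfloor N_i\rfloor+1)$.
\end{enumerate}
\end{definition}

\begin{theorem}[inverse theorem]\label{theorem:inverse}
Let $A>0$ and $0<\eps<1$, and let $n$ be large in terms of $A$ and $\eps$. Suppose that $\rho\ge n^{-A}$, and let $m$ be an integer with $1\le m\le p_0n^{1-\eps}$. Then there are a coset nilprogression $HP$, a non-empty set $X\subset G$, an index $0\le j\le n-m$ and elements $g_j,\dots,g_{j+m}\in G$ such that
\begin{enumerate}[(1)]
\item $HP$ has rank and step $O(1)$ and is in $O(1)$-normal form;
\item $|HP|\le2\rho^{-1}$ and $|X|=O(1)$;
\item for each element $b$ of either of the forms
\begin{equation}\label{eqn:b}
g_i^{-1}ag_{i-1},\qquad g_i^{-1}a{a'}^{-1}g_i\qquad(j<i\le j+m,\ \ a,a'\in A_i),
\end{equation}
there is a permutation $\sigma$ of $X$ with $b\in xHP\sigma(x)^{-1}$ for all $x\in X$.
\end{enumerate}
If every $A_i$ contains $1$ and $m^2\le p_0n^{1-\eps}$, then all the $g_i$ can be taken equal to $1$. The implied constants depend only on $A$ and $\eps$.
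\end{theorem}

Let us compare this with \cite[Theorem 1.14]{Ng}, where $p_0\ge n^{-\eps^3}$ and the interval of indices has length $n^{1-O(\eps)}$ (made explicit as $n^{1-\eps}$ in \cite[Theorem 4.1]{Ng}). Using $(\eps-\eps^3)/2$ in place of $\eps$, we may take $m=\lfloor n^{1-\eps}\rfloor+1$. The second form in \eqref{eqn:b} then gives exactly the conclusion on $a{a'}^{-1}$ stated there, with one change: at the index $i$, the set $X$ is replaced by its translate $g_iX$. No translation is needed if $G$ is abelian, or if all the $A_i$ coincide. In general it cannot be avoided on intervals of unbounded length, and when $1\in A_i$ it cannot be avoided beyond length $O(\sqrt n)$; see Section \ref{section:examples}.

The first form in \eqref{eqn:b} describes the steps themselves, and it has a converse. It gives
$$A_{j+m}\cdots A_{j+1}\subset g_{j+m}X(HP)^mX^{-1}g_j^{-1},$$
and $|(HP)^m|\ll m^{O(1)}|HP|$ by \cite[Proposition C.5]{BGT}. Thus the conclusion of the theorem forces $\rho(\mu_{j+1},\dots,\mu_{j+m})\ge n^{-O(1)}$.

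The proof has three steps.
\begin{enumerate}[(1)]
\item We find an interval on which the $\ell^2$ norm of the walk hardly decreases. The elements \eqref{eqn:b} then almost fix a single probability measure, and so lie in a set $S$ with $|S^k|\le 2\rho^{-1}$, where $k$ is about $n^{\eps/3}$.
\item Some power of $S$ is an approximate group. This supplies $HP$.
\item We take for $X$ a largest $HP$-separated subset of a suitable power of $S$. Hall's marriage theorem supplies the permutations.
\end{enumerate}

As in \cite{Ng}, the structure theorem of \cite{BGT} is quoted; it is the only deep result we use. Some such input is unavoidable, since Theorem \ref{theorem:inverse} contains Gromov's theorem. Indeed, if $G$ has polynomial growth and every $\mu_i$ is uniform on a fixed finite generating set containing $1$, then the generators permute the cosets $x\langle HP\rangle$, $x\in X$. So the finite-by-nilpotent group $\langle HP\rangle$ has finite index.

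What is simplified is the deduction from \cite{BGT}. The only earlier argument known to us, that of \cite{Ng}, first locates a nilprogression carrying much of the mass of a long convolution, and then works back to the individual steps. It uses a dyadic selection, a weighted Balog-Szemer\'edi-Gowers theorem, commutator collection, a weighted spanning tree on cosets, and an analysis of typical pairs. We need none of these, because our approximate group contains the elements \eqref{eqn:b} from the start.

Several ideas are borrowed. The selection of an interval and the use of $\ell^2$ displacement as a metric come from \cite{Ng} and Tao \cite{Tao}. The bound on $|S^k|$ is the usual count for symmetry sets \cite[Chapter 2]{TVbook}; compare also \cite[Lemma 6.1]{KW}. The choice of radii in the last two steps follows the proof of Gromov's theorem in \cite{BGT}. These two steps together give a direct proof of a weak form of Tao's inverse theorem for sets of polynomial growth \cite{Tao} (see also \cite{BT}). The matching argument is modelled on the classical construction of Haar measure on compact groups by matching nets, as in \cite[Chapter 1]{MS}.

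\medskip
{\bf Notation.} Both $U=O_d(V)$ and $U\ll_dV$ mean that $|U|\le CV$ with $C$ depending only on $d$. A set $S\subset G$ is \emph{symmetric} if $1\in S=S^{-1}$. We write $S^k$ for the set of products of $k$ elements of $S$, with $S^0=\{1\}$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\ell^2(G)$, on which $G$ acts isometrically by $(gf)(x)=f(g^{-1}x)$. Thus $\mu*f=\sum_g\mu(g)\,gf$.

The three steps occupy Sections \ref{section:1}, \ref{section:2} and \ref{section:3}. Sections \ref{section:LO} and \ref{section:SSz} prove the forward bounds, using only Section \ref{section:1}. The counterexamples are in Section \ref{section:examples}.

\section{Proof of Theorem \ref{theorem:inverse}: first step}\label{section:1}

We begin with two identities.

\begin{claim}\label{claim:identities}
For finitely supported probability measures $\mu$ and $f$ on $G$,
\begin{align}
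\sum_g\mu(g)\|gf-\mu*f\|^2&=\|f\|^2-\|\mu*f\|^2,\label{eqn:variance}\\
\sum_g\langle gf,f\rangle&=1.\label{eqn:mass}
\end{align}
\end{claim}

\begin{proof}
The first is the variance formula for the random vector $gf$, with $g$ drawn from $\mu$; this vector has norm $\|f\|$ and mean $\mu*f$. The second sum equals $\sum_xf(x)\sum_gf(g^{-1}x)$.
\end{proof}

Write $f_i:=\mu_i*\dots*\mu_1$ and $E_i:=\|f_i\|^2$, with $f_0$ the point mass at $1$. By \eqref{eqn:variance} the $E_i$ are non-increasing, and by \eqref{eqn:p0}
\begin{equation}\label{eqn:step}
\|af_{i-1}-f_i\|^2\le (E_{i-1}-E_i)/p_0\quad\text{for all } a\in A_i.
\end{equation}
Put $h:=\lfloor n/2\rfloor$. By the Cauchy-Schwarz inequality,
$$\rho\le\|f_{2h}\|_\infty\le\|\mu_{2h}*\dots*\mu_{h+1}\|\,\|\mu_h*\dots*\mu_1\|,$$
so one of the two factors is at least $\rho^{1/2}$. In all three theorems we work only with the corresponding $h$ steps. After shifting indices if necessary, we may therefore assume that
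\begin{equation}\label{eqn:half}
1=E_0\ge E_1\ge\dots\ge E_h\ge\rho.
\end{equation}

\begin{lemma}\label{lemma:growth}
Under the hypotheses of Theorem \ref{theorem:inverse}, put $k:=\lfloor n^{\eps/3}\rfloor$. There are $j$ and $g_j,\dots,g_{j+m}$ such that all the elements \eqref{eqn:b} lie in a symmetric set $S$ with
$$|S^k|\le2\rho^{-1}.$$
If every $A_i$ contains $1$ and $m^2\le p_0n^{1-\eps}$, one can take all $g_i=1$.
\end{lemma}

\begin{proof}
The first $h$ steps contain $\lfloor h/m\rfloor\ge n/(4m)$ consecutive blocks of length $m$. Since $E_h\ge n^{-A}$, there is $0\le j\le h-m$ with
$$\frac{E_{j+m}}{E_j}\ge n^{-4Am/n}\ge1-\eta,\qquad \eta:=\frac{4Am\log n}{n}.$$
Set
$$f:=f_j,\qquad \ell(g):=\frac{\|gf-f\|}{\|f\|},\qquad S:=\{g\in G:\ell(g)\le1/k\}.$$
We have $\ell(g^{-1})=\ell(g)$ and $\ell(gg')\le\ell(g)+\ell(g')$. Hence $S$ is symmetric, and each $g\in S^k$ has $\ell(g)\le1$, that is, $\langle gf,f\rangle\ge E_j/2$. The terms of \eqref{eqn:mass} are non-negative, so $|S^k|\le2/E_j\le2\rho^{-1}$.

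Let $\theta:=(\eta/p_0)^{1/2}$. For $j\le i\le j+m$ we have $f_i=\nu*f$ for a probability measure $\nu$. By \eqref{eqn:variance}, some $g_i$ in the support of $\nu$ satisfies
\begin{equation}\label{eqn:gi}
\|g_if-f_i\|\le(E_j-E_i)^{1/2}\le\theta\|f\|.
\end{equation}
For $j<i\le j+m$ and $a\in A_i$, the bounds \eqref{eqn:step} and \eqref{eqn:gi} give
$$\|ag_{i-1}f-g_if\|\le\|g_{i-1}f-f_{i-1}\|+\|af_{i-1}-f_i\|+\|f_i-g_if\|\le3\theta\|f\|.$$
Thus $\ell(g_i^{-1}ag_{i-1})\le3\theta$. As $g_i^{-1}a{a'}^{-1}g_i=(g_i^{-1}ag_{i-1})(g_i^{-1}a'g_{i-1})^{-1}$, every $b$ in \eqref{eqn:b} satisfies
\begin{equation}\label{eqn:small}
\ell(b)\le6\theta\le12(A\log n)^{1/2}n^{-\eps/2}\le1/k,
\end{equation}
and so lies in $S$.

For the last assertion take instead $\theta:=(m\eta/p_0)^{1/2}$, which satisfies the same upper bound when $m^2\le p_0n^{1-\eps}$. By \eqref{eqn:step} with $a=1$ and the Cauchy-Schwarz inequality,
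$$\|f-f_i\|\le\sum_{l=j+1}^{i}\Big(\frac{E_{l-1}-E_l}{p_0}\Big)^{1/2}\le\theta\|f\|.$$
Using this in place of \eqref{eqn:gi}, we obtain \eqref{eqn:small} with all $g_i=1$.
\end{proof}

\section{Proof of Theorem \ref{theorem:inverse}: second step}\label{section:2}

A finite symmetric set $B\subset G$ is a \emph{$K$-approximate group} if $B^2\subset ZB$ for some symmetric $Z\subset B^3$ with $|Z|\le K$.

\begin{theorem}[Breuillard-Green-Tao {\cite[Theorem 2.10]{BGT}}]\label{theorem:BGT}
If $B$ is a $K$-approximate group, then there is a coset nilprogression $HP\subset B^4$, of rank and step $O_K(1)$ and in $O_K(1)$-normal form, with $|HP|\gg_K|B|$.
\end{theorem}

Given a symmetric set $Q$, call a set $X\subset G$ \emph{$Q$-separated} if $x^{-1}x'\notin Q$ for all distinct $x,x'\in X$. This property is preserved by left translation. Note that coset nilprogressions are symmetric.

\begin{lemma}\label{lemma:packing}
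Let $S$ be a symmetric set with $|S^k|\le k^d$, where $k$ is large in terms of $d$. Then there are a coset nilprogression $HP\subset S^k$, of rank and step $O_d(1)$ and in $O_d(1)$-normal form, and a positive integer $M=O_d(1)$, such that every $HP$-separated subset of $S^M$ has at most $M$ elements.
\end{lemma}

\begin{proof}
Starting from $\lceil\sqrt k\rceil$, one can multiply by $9$ at least $\frac13\log_9k$ times without exceeding $k$. By the pigeonhole principle, there is an integer $\sqrt k\le t\le k/9$ with
$$|S^{9t}|\le K|S^t|,\qquad K:=9^{3d}.$$
Following Ruzsa, choose a maximal $Z\subset S^{4t}$ for which the sets $zS^t$, $z\in Z$, are disjoint. Then $|Z|\le K$ and $S^{4t}\subset ZS^{2t}$. The set $Z\cup Z^{-1}\cup\{1\}$ shows that $S^{2t}$ is a $(2K+1)$-approximate group. Theorem \ref{theorem:BGT} now gives $HP\subset S^{8t}$ with $|HP|\gg_d|S^t|$, where $P=P(u_1,\dots,u_r;N_1,\dots,N_r)$ is in $C$-normal form, and $C$, $r$ and the step are $O_d(1)$.

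Let $R\subset HP$ be the preimage of $\{u_1^{n_1}\cdots u_r^{n_r}:|n_i|\le N_i/(2C)\}$. Counting letters shows that $RR^{-1}\subset HP$. By (b) and (c) of Definition \ref{def:normal},
$$|R|=|H|\prod_{i=1}^r\Big(2\Big\lfloor\frac{N_i}{2C}\Big\rfloor+1\Big)\gg_d|HP|\gg_d|S^t|.$$
If $X\subset S^t$ is $HP$-separated, then the sets $xR$, $x\in X$, are disjoint subsets of $S^{9t}$. Hence $|X|\le K|S^t|/|R|\le M$ for an integer $M$ depending only on $d$. Finally, $S^M\subset S^t$ as soon as $k\ge M^2$.
\end{proof}

\section{Proof of Theorem \ref{theorem:inverse}: third step}\label{section:3}

The construction of $X$ and of the permutations makes no use of nilpotency.

\begin{lemma}\label{lemma:matching}
Let $S$ and $Q$ be symmetric sets, and suppose that every $Q$-separated subset of $S^M$ has at most $M$ elements. Then there is a set $X$ with $1\le|X|\le M$ such that, for each $b\in S$, some permutation $\sigma$ of $X$ satisfies
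$$b\in xQ\sigma(x)^{-1}\quad\text{for all }x\in X.$$
\end{lemma}

\begin{proof}
Let $\alpha_l$ be the largest size of a $Q$-separated subset of $S^l$. Since $1=\alpha_0\le\dots\le\alpha_M\le M$, we have $\alpha_l=\alpha_{l+1}$ for some $l<M$. Let $X\subset S^l$ be a $Q$-separated set of size $\alpha_l$.

Fix $b\in S$, and for $Y\subset X$ put
$$N(Y):=\{x\in X: x^{-1}by\in Q\text{ for some }y\in Y\}.$$
The sets $X\setminus N(Y)$ and $bY$ are both $Q$-separated. By the definition of $N(Y)$ and since $1\in Q=Q^{-1}$, they are disjoint and their union is $Q$-separated. This union lies in $S^{l+1}$, so
$$|X|-|N(Y)|+|Y|\le\alpha_{l+1}=|X|.$$
Thus $|N(Y)|\ge|Y|$ for all $Y\subset X$. By Hall's marriage theorem \cite{Hall}, the bipartite graph on two copies of $X$ with edges $\{(x,y):x^{-1}by\in Q\}$ has a perfect matching. This is a permutation $\sigma$ with $x^{-1}b\sigma(x)\in Q$ for all $x\in X$.
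\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:inverse}]
Take $k$, $S$, $j$ and the $g_i$ from Lemma \ref{lemma:growth}. For large $n$ we have $|S^k|\le2n^A\le k^d$ with $d=4A/\eps$. Lemma \ref{lemma:packing} gives $HP$ satisfying (1), with $|HP|\le|S^k|\le2\rho^{-1}$. Lemma \ref{lemma:matching} with $Q=HP$ gives a set $X$ of size $O(1)$. Then (3) holds because the elements \eqref{eqn:b} lie in $S$.
\end{proof}

\section{The forward bound of Erd\H{o}s-Littlewood-Offord type}\label{section:LO}

Theorem \ref{theorem:LO} follows from a single inequality of Nash type; see \cite{SZ1} for the use of such inequalities with inhomogeneous chains.

Fix $1\le i\le h$, and put $f:=f_{i-1}$ and $g:={a_i'}^{-1}a_i$. By \eqref{eqn:step},
$$\|gf-f\|^2=\|a_if-a_i'f\|^2\le 2\|a_if-f_i\|^2+2\|a_i'f-f_i\|^2$$
is $O((E_{i-1}-E_i)/p_0)$. More precisely, it vanishes if $a_i=a_i'$, and otherwise the two terms $a_i,a_i'$ of \eqref{eqn:variance} bound it by $2(E_{i-1}-E_i)/p_0$. Since $\|g^lf-f\|\le l\|gf-f\|$, we get
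$$\langle g^lf,f\rangle=E_{i-1}-\tfrac12\|g^lf-f\|^2\ge E_{i-1}-l^2(E_{i-1}-E_i)/p_0.$$
The element $g$ is conjugate to $a_i{a_i'}^{-1}$, so $1,g,\dots,g^{q-1}$ are distinct when $q\le s$. Summing over $0\le l<q$, and using \eqref{eqn:mass} and $\sum_{l<q}l^2\le q^3/3$, we obtain
\begin{equation}\label{eqn:Nash}
E_{i-1}-E_i\ge\frac{3p_0}{q^2}\Big(E_{i-1}-\frac1q\Big)\qquad(1\le q\le s).
\end{equation}

The first bound of the theorem is trivial for $q=1$. For $q\ge2$ we iterate \eqref{eqn:Nash}; by \eqref{eqn:half} and $h\ge n/3$,
$$\rho-\frac1q\le E_h-\frac1q\le\Big(1-\frac{3p_0}{q^2}\Big)^h\le\exp\Big(-\frac{p_0n}{q^2}\Big).$$

For the second bound put $v_i:=E_i-1/s$. We may assume that $v_h>0$, so that $0<v_i\le1$ for all $i\le h$. At step $i$ choose $q=\min\{s,\lceil2/v_{i-1}\rceil\}$. Then $q\le3/v_{i-1}$ and $E_{i-1}-1/q\ge v_{i-1}/2$, so \eqref{eqn:Nash} gives $v_{i-1}-v_i\ge p_0v_{i-1}^3/6$. By convexity,
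$$v_i^{-2}-v_{i-1}^{-2}\ge2(v_{i-1}-v_i)v_{i-1}^{-3}\ge p_0/3.$$
Hence $v_h^{-2}\ge p_0n/9$, and $\rho\le1/s+v_h\le 1/s+3/\sqrt{p_0n}$. \qed

\section{The forward bounds of S\'ark\"ozy-Szemer\'edi type}\label{section:SSz}

In proving Theorem \ref{theorem:SSz} we may assume that $\rho\ge1/n$. Apply Lemma \ref{lemma:growth} with $A=1$ and $\eps=\delta/4$, noting that $p_0n^{1-\eps}\ge n^{1-3\delta/4}$.

In case (i) take $m=\lfloor n^{1-3\delta/4}\rfloor$. The $m$ elements $g_i^{-1}a_i{a_i'}^{-1}g_i$ of $S$ lie in different conjugacy classes, so they are distinct. In case (ii) take $m=\lfloor n^{1/2-3\delta/8}\rfloor$ and all $g_i=1$, so that $S$ contains $m$ of the $a_i$. In both cases $m\le|S|\le2\rho^{-1}$, which gives the stated bound for large $n$. \qed

\section{Counterexamples in the infinite dihedral group}\label{section:examples}

Let $G$ be the group of maps $z\mapsto\pm z+c$ of $\Z$ under composition. Write $\tau(z)=z+1$ and $r_i(z)=2i-z$. The reflections $r_i=\tau^ir_0\tau^{-i}$ are distinct. In both examples below, $\mu_i$ is uniform on a pair $\{a_i,a_i'\}$ with $a_i{a_i'}^{-1}=r_i$. Both walks arise by conjugating one measure by the powers of $\tau$, a construction studied for finite Markov chains in \cite{SZ2}.

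\begin{example}\label{example:1}
Let $a_i=r_i\tau$ and $a_i'=\tau$. Then $A_i=\tau^i\{1,r_0\}\tau^{-(i-1)}$. The product $\xi_n\cdots\xi_1$ telescopes and is uniform on $\{\tau^n,\tau^nr_0\}$, so
$$\rho=1/2.$$
\end{example}

\begin{example}\label{example:2}
Let $a_i=r_i$ and $a_i'=1$, so that every $A_i$ is symmetric. Put $W_i:=(\xi_i\cdots\xi_1)(0)-i$. Then $W_0=0$ and $W_i=\pm(W_{i-1}-1)$, with a fair sign independent of $W_{i-1}$. Hence $\Ex W_i=0$ and $\Ex W_i^2=i$. By Chebyshev's inequality, $|W_n|\le2\sqrt n$ with probability at least $3/4$. This allows at most $5\sqrt n$ values of $W_n$, and each corresponds to two elements of $G$. Therefore
$$\rho\ge\frac{3}{40\sqrt n}.$$
\end{example}

These examples contradict the first and the second assertion of \cite[Theorem 1.6]{Ng} respectively. Next, suppose that $a_i{a_i'}^{-1}\in XHPX^{-1}$ for $m$ indices $i$, where $|X|=O(1)$ and $|HP|=O(\rho^{-1})$. Since the $r_i$ are distinct,
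$$m\le|X|^2|HP|=O(\rho^{-1}).$$
Thus $m=O(1)$ in Example \ref{example:1}, which disproves \cite[Theorems 1.14 and 4.1]{Ng} as stated. In Example \ref{example:2} we get $m=O(\sqrt n)$, so the range of $m$ in the last assertion of Theorem \ref{theorem:inverse} has the best possible exponent.

The faulty step is in \cite[Section 4]{Ng}. A bound on $d(g,h)$ is used there as a bound on $d(g^{-1}h,1)$, although the semi-metric $d$ is only right-invariant. The estimates preceding that step control the conjugate $ga{a'}^{-1}g^{-1}$ rather than $a{a'}^{-1}$, in agreement with \eqref{eqn:b}.

\end{document}
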